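\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\underline L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{lm}{section}

\title[Nonlinear wave equations with long-range potential]
{Critical exponents for nonlinear wave equations with damping and long-range potential terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a repulsive potential of size $|x|^{-\gamma}$, $0<\gamma<2$, lowers the critical exponent for small solutions of nonlinear wave equations. For $\gamma\le1$ and any dimension $n\ge3$, the critical exponent for complex radial solutions of the focusing equation is $1+2\gamma/(n-1)$, and small solutions are global at the critical power itself. For a Coulomb potential, a damping coefficient of size $\mu/|x|$ and the nonlinearity $|U|^p$, the radial critical exponent is $1+2/(n+\mu-1)$ for all $n\ge3$, $\mu\ge0$. For $1<\gamma<2$ and the nonlinearity $|U|^p$, we obtain the critical exponent and sharp lifespans without symmetry when $n=2,3$ and $n+\mu<\gamma+2$. In three dimensions without damping, these exponents form the curve $1+\min\{\gamma,\sqrt\gamma\}$, which joins the Klein--Gordon value $1$ to John's exponent $1+\sqrt2$.
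\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{align}\label{eq}
\left\{
\begin{array}{l}
PU:=(\partial_t^2+2w(r)\partial_t-\Delta+V(x))U=F(U)\quad\mbox{in }(0,T)\times\R^n,\\
U(0,x)=\ep f_0(x),\quad \partial_tU(0,x)=\ep f_1(x),
\end{array}\right.
\end{align}
where $r=|x|$, $n\ge2$, and the data have compact support. The nonlinearity is either $F(U)=|U|^p$ with $U$ real, or $F(U)=|U|^{p-1}U$ with $U$ complex, and $p>1$. At infinity, $2w$ behaves like $\mu/r$ with $\mu\ge0$, and $V$ is positive and of size $r^{-\gamma}$ with $0<\gamma<2$.

For $w=V=0$ and $F(U)=|U|^p$, small data global existence and blow-up are separated by the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$. John \cite{John} found the value $p_S(3)=1+\sqrt2$; see \cite{GLS,YZ06} and their references for other dimensions. Non-negative potentials that decay faster than $r^{-2}$ are expected to leave this exponent unchanged. Results of this kind are in \cite{GHK,YZ05,GK}, and the inverse-square potential is treated in \cite{DFW}.

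A damping term of size $\mu/r$ does change the exponent. Ikeda and Sobajima \cite{IS} proved blow-up up to $p_S(n+\mu)$ for a range of $\mu$. Georgiev, Kubo and Wakasa \cite{GKW} for $\mu=2$, and Kato and Kubo \cite{KK} for all $\mu\ge0$, showed that $p_S(3+\mu)$ is critical for radial solutions in $\R^3$ under the relation
\begin{align}\label{rel}
V=w^2-w'.
\end{align}
Blow-up for more general coefficients was obtained by Lai, Liu, Tu and Wang \cite{LLTW}; see also \cite{ITW}. Adamson, Metcalfe and Wang \cite{AMW} recently proved non-radial global existence above $p_S(3+\mu)$ for $V=0$ and $\mu\le1/7$.

In these works the potential decays at the scale invariant rate $r^{-2}$ or faster. At the other extreme, a positive constant $V$ gives the Klein--Gordon equation, for which conservation of energy yields small global solutions for all $p>1$ close to $1$. We ask what the critical exponent is between these two situations. The Coulomb wave equation has been studied by Miao and Shen \cite{MS}, but we know of no earlier determination of a critical exponent for potentials of size $|x|^{-\gamma}$ with $0<\gamma<2$.

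Put $N=n+\mu$ and
\begin{align}\label{pc}
p_c(N,\gamma)=\left\{
\begin{array}{ll}
1+\dfrac{2\gamma}{N-1}&(0<\gamma\le1),\\[3mm]
\dfrac{N+1+\sqrt{(N+1)^2+8(N-1)(\gamma-1)}}{2(N-1)}&(1\le\gamma\le2).
\end{array}\right.
\end{align}
Thus $p_c(N,2)=p_S(N)$ and $p_c(3,\gamma)=1+\min\{\gamma,\sqrt\gamma\}$. We prove that $p_c(N,\gamma)$ is the critical exponent in three settings:
\begin{itemize}
\item[(a)] $0<\gamma\le1$, $n\ge3$, $w=0$, radial solutions, $F(U)=|U|^{p-1}U$;
\item[(b)] $\gamma=1$, $n\ge3$, $\mu\ge0$, radial solutions, $F(U)=|U|^p$;
\item[(c)] $1\le\gamma<2$, $n=2,3$, $N\le\gamma+2$, no symmetry, $F(U)=|U|^p$.
\end{itemize}

The two branches of \eqref{pc} have different causes. Near the light cone, $u\approx r^{(N-1)/2}U$ formally solves
$$2\partial_a\partial_ru+r^{-\gamma}u=r^{-\sigma}F(u),\qquad a=t-r,\quad \sigma=(N-1)(p-1)/2.$$
If $\gamma\le1$, this is a one-dimensional Klein--Gordon equation on an infinite time interval with coupling constant $r^{\gamma-\sigma}$. For $\sigma<\gamma$ the coupling grows, and it compresses a small self-bound wave until the wave collapses. If $\gamma>1$, a source at radius $T$ creates a wave of height $T^{1-\sigma}$ and width $T^{\gamma-1}$, and the size of this wave in $L^p(da)$ decides the outcome.

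The existence proofs use the weighted multipliers of Dafermos and Rodnianski \cite{DR}, and commutation with $r(\partial_t+\partial_r)$ as in \cite{Sch,Mos}. Such multipliers were applied to the Strauss problem in \cite{AMW}. For blow-up in (a) we compare energy with charge, as in the theory of standing waves \cite{Sha}, and adapt Levine's argument \cite{Lev} to a curved foliation. Blow-up in (b) and (c) uses test functions in the manner of \cite{YZ05,ISW,LLTW}.

\section{Formulation of the problem and Results}

Throughout, $w(|x|)$ is smooth and non-negative, and for some $\mu\ge0$, $\delta_0>0$,
\begin{align}\label{W}
\big|\partial_r^k\big(2w(r)-\mu/r\big)\big|\le C_kr^{-1-\delta_0-k}\qquad(r\ge1,\ k\ge0).
\end{align}
Then $W(r)=\int_0^rw(s)\,ds$ satisfies $e^{W}\sim\jb r^{\mu/2}$. We set
$$N=n+\mu,\qquad\sigma=\frac{(N-1)(p-1)}2,\qquad\Gamma=\gamma-1-p(\sigma-1).$$
The inequality $p<p_c(N,\gamma)$ means $\sigma<\gamma$ when $\gamma\le1$, and $\Gamma>0$ when $\gamma\ge1$.

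Let $L=\partial_t+\partial_r$, $\Lb=\partial_t-\partial_r$ and $u=r^{(n-1)/2}e^WU$. A direct computation gives
\begin{align}\label{red}
&(\Lb+2w)Lu-r^{-2}\Delta_\omega u+Qu=r^{(n-1)/2}e^WPU,\\
&Q=V+w'-w^2+c_nr^{-2},\qquad c_n=(n-1)(n-3)/4,\nonumber
\end{align}
where $\Delta_\omega$ is the Laplacian on the unit sphere.

The data are supported in $B_R=\{|x|\le R\}$. A \emph{solution} on $[0,T)$ is a function $U\in C([0,T);H^1)\cap C^1([0,T);L^2)$, supported in $\{r\le t+R\}$ and with $|U|^p\in L^1_{\rm loc}([0,T)\times\R^n)$, that takes the data and satisfies the equation in the sense of distributions. The lifespan $T(\ep)$ is the supremum of the $T$ for which a solution exists.

For $0<\gamma\le1$ we add a long-range term to \eqref{rel}:
\begin{align}\label{V1}
V=w^2-w'+\nu r^{-\gamma},\qquad\nu>0.
\end{align}

\begin{thm}\label{bw1}
Let $n\ge3$, $0<\gamma\le1$, $w=0$, $V=\nu r^{-\gamma}$ with $\nu>0$, and $F(U)=|U|^{p-1}U$. Suppose $1<p<p_c(n,\gamma)$ and $1\le s<2/(p-1)$. For every $\ep>0$ there are radial $f_0,f_1\in C_0^\infty$, supported in $B_1$, such that $\|f_0\|_{H^s}+\|f_1\|_{H^{s-1}}\le1$ and $T(\ep)<\infty$.
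\end{thm}

The next theorem shows that this range of $p$ is exact.

\begin{thm}\label{ge1}
Let $n\ge3$, $0<\gamma\le1$, $\mu\ge0$, and assume \eqref{V1}. Let $F$ be either nonlinearity, with
$$p_c(N,\gamma)\le p\le1+\frac{2\gamma}{n-2}.$$
There is $\ep_0>0$ with the following property. If $\ep\le\ep_0$ and the data are radial with $\|f_0\|_{H^1}+\|f_1\|_{L^2}\le1$, then \eqref{eq} has a unique global solution, and $|U(t,x)|\lesssim\ep r^{-(N-1)/2}$ for $r\ge1$.
\end{thm}

For $\gamma\ge1$ and $F(U)=|U|^p$, blow-up holds for all non-negative data. It needs no symmetry and no relation between $V$ and $w$.

\begin{thm}\label{bw2}
Let $n\ge2$, $\mu\ge0$ and $F(U)=|U|^p$. Let $f_0,f_1\in C_0^\infty$ be non-negative and not both zero, and let $\ep$ be small.

{\rm(i)} If $1<\gamma<2$ and $0\le V\le C_0\jb x^{-\gamma}$, then
$$T(\ep)\le\left\{\begin{array}{ll}
\exp(C\ep^{-p(p-1)})&(p=p_c(N,\gamma)),\\
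C\ep^{-p(p-1)/\Gamma}&(1<p<p_c(N,\gamma)).
\end{array}\right.$$

{\rm(ii)} If $0\le V\le C_0/r$ and $1<p<p_c(N,1)$, then for every $\eta>0$ we have $T(\ep)\le C_\eta\ep^{-(p-1)/(1-\sigma)-\eta}$.
\end{thm}

For the converse without symmetry we assume that $V\ge0$ is smooth and
\begin{align}\label{V2}
\begin{split}
&|\partial^\alpha V|\le C_\alpha\jb x^{-\gamma-|\alpha|},\qquad\liminf_{r\to\infty}r^\gamma V>0,\\
&\lim_{r\to\infty}r^\gamma(x\cdot\nabla V+\gamma V)=0.
\end{split}
\end{align}
For example, $V$ may equal $b(x/r)r^{-\gamma}$ for large $r$, with $b$ smooth and positive. No smallness is required, nor repulsivity on bounded sets.

\begin{thm}\label{ge2}
Let $n=2,3$, $1\le\gamma<2$, $\mu\ge0$, $F(U)=|U|^p$, and assume \eqref{V2}. Let $f_0,f_1\in C_0^\infty$ and let $\ep$ be small.

{\rm(i)} If $p>p_c(N,\gamma)$ and $p\ge2$, then \eqref{eq} has a unique bounded global solution.

{\rm(ii)} If $\gamma>1$ and $p>2$, then
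$$T(\ep)\ge\left\{\begin{array}{ll}
\exp(c\ep^{-p(p-1)})&(p=p_c(N,\gamma)),\\
c\ep^{-p(p-1)/\Gamma}&(p<p_c(N,\gamma)).
\end{array}\right.$$
\end{thm}

Theorems \ref{bw1} and \ref{ge1} give statement (a) of the introduction. Theorems \ref{ge1} and \ref{bw2}\,(ii) give (b) for non-negative potentials of the form \eqref{V1}. In particular, a Coulomb potential puts the critical power on the side of global existence: small radial solutions of $\Box U+\nu|x|^{-1}U=U^2$ in $\R^3$ are global. Since $p_c(N,\gamma)\ge2$ exactly when $N\le\gamma+2$, Theorems \ref{bw2} and \ref{ge2} give (c), with matching lifespan bounds for $2<p\le p_c$.

Two cases are only half settled here. For $\gamma<1$ we do not prove blow-up with the nonlinearity $|U|^p$, and for $\gamma>1$ we do not prove global existence when $p<2$ or $n\ge4$.

Section 3 collects the lemmas. Section 4 proves Theorems \ref{ge1} and \ref{ge2}, and Section 5 proves Theorems \ref{bw1} and \ref{bw2}.

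\section{Preliminaries}

We begin with the setting of Theorems \ref{bw1} and \ref{ge1}. There $p\le n/(n-2)$, so $F:H^1\to L^2$ is locally Lipschitz, and multiplication by $V$ maps $H^1$ to $L^2$ by Hardy's inequality. The standard theory \cite{CH} gives a unique maximal solution, which depends continuously on the data and continues as long as its $H^1\times L^2$ norm is bounded. For data in $H^2\times H^1$ it belongs to $\bigcap_{k\le2}C^k([0,T);H^{2-k})$. We call it \emph{regular} in that case.

For a radial solution, \eqref{red} reads
\begin{align}\label{rad}
(\Lb+2w)Lu+Qu=hF(u),
\end{align}
with $Q=\nu r^{-\gamma}+c_nr^{-2}$ and $h=(r^{(n-1)/2}e^W)^{1-p}$. Let $\mathcal G(u)$ be $|u|^pu/(p+1)$ or $|u|^{p+1}/(p+1)$, according to the choice of $F$, and put $\Pi=Q|u|^2-2h\mathcal G(u)$. Given a function $y(r)\in(0,1]$ and $Y(r)=\int_0^ry$, we consider the curves $t=s+r-Y(r)$, $s\ge0$. The choice $y=1$ gives the lines $t=s$.

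\begin{lm}\label{mult}
Let $U$ be a regular radial solution. Let $k\in C^1([0,\infty))$ and $g\in C^1(0,\infty)$, with $|g|+r|g'|=O(r^\eta)$ as $r\to0$ for some $\eta>0$. Put $f=g+k$ and
\begin{align*}
\mathcal B={}&(f'+4wf)|Lu|^2-k'|\Lb u|^2+4wk\re(Lu\,\overline{\Lb u})\\
&-(gQ)'|u|^2+2(gh)'\mathcal G(u).
\end{align*}
On a curve as above that meets $\{r\le t+R\}$ in a bounded set, define
$$\mathcal K=\int_0^\infty\big\{(2-y)(f|Lu|^2+k\Pi)+y(k|\Lb u|^2+f\Pi)\big\}dr.$$
If one such curve lies above another, then $\mathcal K_{\rm upper}-\mathcal K_{\rm lower}=-\iint\mathcal B\,drdt$, the integral being taken between them.
\end{lm}

\begin{proof}
Multiplying \eqref{rad} by $2\,\overline{(fLu+k\Lb u)}$ and taking real parts gives
$$\Lb(f|Lu|^2+k\Pi)+L(k|\Lb u|^2+f\Pi)+\mathcal B=0.$$
We integrate this between the curves. The flux through $r=r_1$ is, up to sign, $4k\re(\bar u_tu_r)+g(|Lu|^2-\Pi)$. Radial functions in $H^1$ are $O(r^{-(n-2)/2})$. Applied to $U_t$ and $|\nabla U|$, this shows that $u_t=O(r^{1/2})$ and that $u_r$, $u/r$ and $\Pi$ are bounded near $r=0$. Hence $\mathcal B$ is integrable and the flux tends to zero as $r_1\to0$.
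\end{proof}

The next lemma will control solutions on bounded sets. We use the limiting absorption principle for long-range potentials in the following form. If $V$ is real and satisfies the first condition in \eqref{V2}, $s>1/2$ and $\zeta_0>0$, then
\begin{align}\label{lap}
\|\jb x^{-s}(-\Delta+V-\zeta)^{-1}\jb x^{-s}\|_{L^2\to L^2}\le C(\re\zeta)^{-1/2}
\end{align}
for $\re\zeta\ge\zeta_0$, $\im\zeta\ne0$. See \cite{IkSa} for bounded $\zeta$ and \cite{Jen,Rob} for large $\zeta$. Norms without a subscript are those of $L^2(\R^n)$.

\begin{lm}\label{res}
Assume \eqref{V2} with $1\le\gamma<2$. Let $s>1/2$ and $\rho,\eta>0$. There are $\kappa_0,C>0$ such that if $0<\re z\le\kappa_0$, $v\in H^2$ and $(z^2+2zw-\Delta+V)v=G$, then
$$|z|\|v\|_{L^2(B_\rho)}+\|v\|_{H^1(B_\rho)}\le\eta\|\jb x^{-2}v\|+C\|\jb x^sG\|.$$
\end{lm}

\begin{proof}
By \eqref{V2} and Poincar\'e's inequality, there is $c>0$ with
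$$\int(|\nabla\phi|^2+V|\phi|^2)\,dx\ge c\int(|\nabla\phi|^2+\jb x^{-\gamma}|\phi|^2)\,dx\qquad(\phi\in H^1).$$
Let $\xi=(1+r^2/\ell^2)^{-1}$. Since $\gamma<2$, for large $\ell$ we have
$$|\nabla\xi|^2\le4\xi^2/(\ell^2+r^2)\le(c/2)\jb x^{-\gamma}\xi^2.$$
Multiply the equation by $\xi^2\bar v$ and take real parts. As $\re(z^2+2zw)\ge-|z|^2$, we get
$$\|\nabla(\xi v)\|^2+\|\jb x^{-\gamma/2}\xi v\|^2\lesssim|z|^2\|\xi v\|^2+\|G\|\,\|\xi^2v\|.$$
This proves the lemma for $|z|\le z_0$, if $z_0=z_0(\eta,\rho)$ is small.

Now let $|z|\ge z_0$ and $\kappa_0=z_0/2$, so that $\re(-z^2)\ge|z|^2/2$. We may assume $2s\le1+\delta_0$. Put $X=|z|\|\jb x^{-s}v\|$ and $Y=\|\jb x^sG\|$. The imaginary part of $\int G\bar v\,dx$ gives
$$|z|^2\|w^{1/2}v\|^2\lesssim XY.$$
We also have the interior estimate $\|\nabla v\|_{L^2(K)}\lesssim|z|\|v\|_{L^2(K')}+\|G\|$, where $K$ is compact and $K'$ is a neighborhood of $K$.

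If $\mu=0$, then $\jb x^sw\lesssim w^{1/2}$. Applying \eqref{lap} with the source $G-2zwv$ gives $X\lesssim Y+(XY)^{1/2}$.

If $\mu>0$, then $w\gtrsim1/r$ for $r\ge r_1$, so $|z|\|\jb x^{-s}v\|_{L^2(r\ge r_1)}\lesssim(XY)^{1/2}$. Take $\chi\in C_0^\infty$ equal to $1$ on $B_{r_1+1}$. Then
$$(z^2-\Delta+V)(\chi v)=\chi G-2zw\chi v-[\Delta,\chi]v.$$
The right side has compact support, and its norm is $\lesssim Y+(XY)^{1/2}$ by the preceding estimates. So \eqref{lap} again gives $X\lesssim Y+(XY)^{1/2}$.

In both cases $X\lesssim Y$, and the interior estimate bounds the gradient.
\end{proof}

For $\gamma\ge1$ we write $A_j=2^{j(\gamma-1)}$.

\begin{lm}\label{sum}
Let $p>2$ and $\gamma>1$. Suppose that non-negative functions $d_j$ on $\R$, $j\ge0$, satisfy $\|d_j\|_{L^\infty}+A_j^{-1/2}\|d_j\|_{L^2}\le c_jA_j^{-1/p}$. Then $\|\sum_jd_j\|_{L^p\cap L^\infty}\lesssim\|(c_j)\|_{\ell^p}$.
\end{lm}

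\begin{proof}
The $L^\infty$ bound is clear. Let $d^*$ be the decreasing rearrangement of $\sum_j d_j$. Averaging over sets of measure $t$ gives
$$t^{1/p}d^*(t)\le\sum_jc_jK(t/A_j),\qquad K(s)=\min\{s^{1/p},s^{1/p-1/2}\}.$$
Both $\sup_t\sum_jK(t/A_j)$ and $\int_0^\infty K(s)\,ds/s$ are finite. By H\"older's inequality, $\int_0^\infty d^*(t)^pdt\lesssim\sum_j c_j^p$.
\end{proof}

Finally we construct the test functions. Put $m=(n-1-\mu)/2$.

\begin{lm}\label{psi}
For $\lambda>0$, the equation $\Delta\psi=(\lambda^2+2\lambda w)\psi$ has a positive increasing radial solution $\psi_\lambda$ such that
$$\psi_\lambda\sim r^{-m}e^{\lambda r},\qquad\psi_\lambda'/\psi_\lambda\ge\lambda-C/r\qquad(r\ge1/\lambda).$$
The constants are uniform for $\lambda\le1$. For fixed $\lambda$ and $c\ge0$, the same holds with $w+c/r$ and $\mu+2c$ in place of $w$ and $\mu$.
\end{lm}

\begin{proof}
We use only that $w\ge0$ and $rw+r^2|w'|$ is bounded, together with \eqref{W}. Let $\psi$ be the solution that is Lipschitz at the origin with $\psi(0)=1$. Then $q=\psi'/\psi\ge0$ solves
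$$q'+q^2+(n-1)q/r=\lambda^2+2\lambda w.$$
Dropping $q^2$ and integrating gives $q(1/\lambda)\lesssim\lambda$. The function $q_0=\lambda+w-(n-1)/(2r)$ solves the same equation up to an error $O(r^{-2})$. So $e=q-q_0$ satisfies $e'+be=O(r^{-2})$, where $b=q+q_0+(n-1)/r\ge\lambda$. Hence $|e|\lesssim1/(\lambda r^2)$ for $r\ge1/\lambda$. It remains to integrate $q$ and multiply $\psi$ by a constant.
\end{proof}

\begin{lm}\label{phi}
Let $1<\gamma<2$ and $0\le V\le C_0\jb x^{-\gamma}$. There is $K\ge1$ such that, for $0<\lambda\le1$, the equation
\begin{align}\label{ell}
\Delta\varphi=(\lambda^2+2\lambda w+V)\varphi
\end{align}
has a positive continuous solution $\varphi_\lambda\in H^1_{\rm loc}(\R^n)$. It satisfies $\varphi_\lambda\le\psi_\lambda$ everywhere, and $\varphi_\lambda\ge\psi_\lambda/2$ where $\lambda r^{\gamma-1}\ge2K$.
\end{lm}

\begin{proof}
The function $\psi_\lambda$ is a supersolution. Let $g=1-K\lambda^{-1}r^{1-\gamma}$. Where $g>0$ we have $r>K/\lambda$, so that $2q-1/r\ge\lambda$ if $K$ is large. There
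$$g''+\Big(\frac{n-1}r+2q\Big)g'\ge\lambda g'=K(\gamma-1)r^{-\gamma}\ge Vg.$$
Thus $\psi_\lambda\max\{g,0\}$ is a subsolution. The solution of \eqref{ell} in $B_\rho$ with boundary values $\psi_\lambda$ lies between these two functions and decreases with $\rho$. Its limit is $\varphi_\lambda$, which is positive by Harnack's inequality.
\end{proof}

\section{Global existence and lower bounds of the lifespan}

\subsection{Proof of Theorem \ref{ge1}}

By continuous dependence, it suffices to prove a uniform bound for regular solutions. We have $\sigma\ge\gamma$. Fix $0<\delta<\min\{\gamma,\delta_0\}$, and require also $\delta\le\sigma-\gamma$ if $\sigma>\gamma$. We apply Lemma \ref{mult} with $y=1$ and
$$g=r^\gamma+r^{\gamma-\delta},\qquad k=k_0\big(1+(1+r)^{-\gamma}\big).$$
For small $k_0>0$ we have $f'\ge(\gamma/2)(1+r)^{\gamma-1}$, and hence $f'|k'|\ge4w^2k^2$. The first three terms of $\mathcal B$ therefore have a non-negative sum. Moreover
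$$gQ\ge\nu,\qquad-(gQ)'\ge\nu\delta r^{-1-\delta}.$$

Let $X(t)=\|u(t)\|_{H^1(0,\infty)}$, so that $|u|\lesssim X\min\{1,r^{1/2}\}$. We claim that
\begin{align}\label{abs}
h|u|^{p-1}\lesssim X^{p-1}r^{-\gamma},\qquad|(gh)'||u|^{p-1}\lesssim X^{p-1}r^{-1-\delta}.
\end{align}
For $r\le1$ we have $h|u|^{p-1}\lesssim X^{p-1}r^{-(n-2)(p-1)/2}$ and $|(gh)'|\lesssim r^{\gamma-\delta-1}h$, and we use $(n-2)(p-1)\le2\gamma$. For $r\ge1$ we have $h\sim r^{-\sigma}$ and
$$(r^\gamma h)'=r^{\gamma-1}h\big(\gamma-\sigma+O(r^{-\delta_0})\big),\qquad(r^{\gamma-\delta}h)'=O(r^{-1-\delta}).$$
The choice of $\delta$ now gives \eqref{abs}, including the case $\sigma=\gamma$.

Hence there is $X_0>0$ such that $\Pi\ge Q|u|^2/2$ and $\mathcal B\ge0$ as long as $X\le X_0$. During that time,
$$\int_0^\infty\big(|u_t|^2+|u_r|^2+(1+Q)|u|^2\big)dr\lesssim\mathcal K(t)\le\mathcal K(0)\lesssim\ep^2.$$
The last step uses Hardy's inequality and the support of the data. The left side controls $X^2$ and $\|U\|_{H^1}^2+\|U_t\|_{L^2}^2$. For small $\ep$, continuity shows that $X\lesssim\ep$ on the whole interval of existence. The solution is therefore global, and $|u|\lesssim\ep$. \qed

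\subsection{Proof of Theorem \ref{ge2}}

Fix a smooth function $\tilde r(x)$ equal to $r$ for $r\ge1$. We use $a=t-\tilde r(x)$ and $x$ as coordinates, so that $L=\partial_r$ for $r\ge1$. Let $O_0=\{|\xi|<2\}$ and $O_j=\{1<|\xi|<2\}$ for $j\ge1$. For a function $U(a,x)$ put
\begin{align*}
\widetilde U_j(a,\xi)&=2^{j(N-1)/2}U(a,2^j\xi),\\
[U]_j(a)&=\sum_{l+|\alpha|\le2}\|\partial_a^l\partial_\xi^\alpha\widetilde U_j(a,\cdot)\|_{L^2(O_j)}.
\end{align*}
Since $n\le3$, Sobolev's inequality gives
$$\|\widetilde U_j\|_{L^\infty(O_j)}+\|\partial_{a,\xi}\widetilde U_j\|_{L^4(O_j)}\lesssim[U]_j.$$
By the chain rule, for $p\ge2$,
\begin{align}\label{moser}
[\,|U|^p]_j(a)\lesssim2^{-j\sigma}[U]_j(a)^p.
\end{align}

Let $D=r\partial_r$ and $d\mathsf m=r^{-1}drd\omega$. We write $Z=D^k\Omega^\alpha\partial_a^l$ with $k+|\alpha|+l\le2$, where $\Omega^\alpha$ is a product of $|\alpha|$ rotation fields. Put $S_j=\{2^j<r<2^{j+1}\}$. For $j\ge1$ we have $[U]_j\sim\sum_Z\|Zu\|_{L^2(S_j,d\mathsf m)}$. Define $d_0=[U]_0$, $d_1=[U]_1$ and
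$$d_j(a)=\sum_Z\|(Zu)(a,2\,\cdot)-(Zu)(a,\cdot)\|_{L^2(S_{j-1},d\mathsf m)}\qquad(j\ge2).$$
Each $d_j$ is subadditive in $U$, and
\begin{align}\label{tel}
[U]_j\lesssim d_0+\dots+d_j.
\end{align}

The following estimate is the main step. Its left side shows the width $A_j$ of the waves produced at radius $2^j$.

\begin{lm}\label{main}
Let $-1<\theta<\gamma-1$, $\theta'\ge\theta$ and $\theta'>0$. Let $G\in C_0^\infty(\{t>0\})$, and let $U$ solve $PU=G$ with $U=0$ for $t\le0$. Then
$$\|d_j\|_{L^\infty}+A_j^{-1/2}\|d_j\|_{L^2}\lesssim2^{-j\theta/2}\Lambda,\qquad\Lambda=\sum_{i\ge0}2^{i(1+\theta'/2)}\|[G]_i\|_{L^1\cap L^2}.$$
\end{lm}

\begin{proof}
Put $H=rQ$ and $\beta=1+2rw$. For large $r$, \eqref{V2} gives $H\sim r^{1-\gamma}$ and $DH/H\to1-\gamma$, and all derivatives of $H$ along $D$ and $\Omega$ are $O(H)$.

Let $R_1\ge2$ be large. Let $\chi(r)$ vanish for $r\le R_1$ and equal $1$ for $r\ge2R_1$, and put $v=\chi u$. Multiplying \eqref{red} by $r$ gives
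\begin{align}\label{ext}
2\partial_aDv+r^{-1}(-D^2+\beta D-\Delta_\omega)v+Hv=G_1+G_2.
\end{align}
Here $G_1=\chi r^{(n+1)/2}e^WG$, while $G_2$ is of first order in $u$ and supported in $R_1\le r\le2R_1$.

For $0<\kappa\le1$ let $\varpi=r^\theta e^{-2\kappa t}$. Then $\partial_a\varpi=-2\kappa\varpi$ and $D\varpi=(\theta-2\kappa r)\varpi$. Set
\begin{align*}
\mathcal E[\phi]&=\sup_a\int\varpi(D\phi)^2d\mathsf m,\\
\mathcal I[\phi]&=\iint(1+\kappa r)\varpi\big\{r^{-1}(D\phi)^2+r^{-1}|\nabla_\omega\phi|^2+H\phi^2\big\}d\mathsf m\,da,\\
\mathcal L&=\sum_{|\alpha|\le3}\|e^{-\kappa t}\partial_{t,x}^\alpha U\|_{L^2((0,\infty)\times B_{8R_1})}.
\end{align*}
By the energy inequality, all derivatives of $U$ grow at most polynomially in $t$. Also $r\le t+C$ on the support of $U$. So these quantities are finite for $\phi=Zv$, and the integrations by parts below produce no terms at infinity. Our constants will not depend on $\kappa$.

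\emph{Step 1: the exterior region.} We order the operators $Z$ lexicographically by $(|\alpha|,k)$. Fix $Z$ and write $v_i=D^i\Omega^\alpha\partial_a^lv$. Since $Dr^{-1}=r^{-1}(D-1)$, applying $Z$ to \eqref{ext} gives
\begin{align*}
&2\partial_aDv_k+r^{-1}\big(-D^2+(\beta+k)D-\Delta_\omega\big)v_k+Hv_k\\
&\qquad+k\big(r^{-1}\Delta_\omega+(DH)\big)v_{k-1}=ZG_1+ZG_2+\mathcal R.
\end{align*}
The remainder $\mathcal R$ is a linear combination of terms of three kinds:
\begin{itemize}
\item $r^{-1}b(r)Dv_i$, with $i<k$ and $b$ bounded;
\item $r^{-1}\Delta_\omega v_{k-2}$, if $k=2$;
\item $H_1Z'v$, where $|H_1|+|DH_1|\lesssim H$, and both $Z'$ and $DZ'$ have order at most two and precede $Z$.
\end{itemize}

Multiply by $\varpi Dv_k$ and integrate over $a\le a_0$. We integrate by parts on the sphere in all terms containing $\Delta_\omega$. We integrate by parts once in $D$ in all terms containing $D^2$, $\Delta_\omega$, $H$, $DH$ or $H_1$. In particular,
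$$\int\varpi(DH)v_{k-1}Dv_k\,d\mathsf m=-\int\big\{\varpi(DH)v_k^2+D(\varpi DH)v_{k-1}v_k\big\}d\mathsf m,$$
and the term with $\Delta_\omega v_{k-1}$ is treated in the same way. The terms quadratic in $v_k$ are $\int\varpi(Dv_k)^2d\mathsf m$ at $a=a_0$, and the integral of $\varpi$ times
\begin{align*}
&\Big(\beta+k+\frac{\theta-1}2+\kappa r\Big)\frac{(Dv_k)^2}r+\Big(k+\frac{1-\theta}2+\kappa r\Big)\frac{|\nabla_\omega v_k|^2}r\\
&\qquad+\Big(-\frac\theta2-\Big(k+\frac12\Big)\frac{DH}H+\kappa r\Big)Hv_k^2.
\end{align*}
We have $\beta\ge1$, $\gamma\ge1$ and $-1<\theta<\gamma-1$. So all three coefficients are $\gtrsim1+\kappa r$ once $R_1$ is large.

The other terms, apart from the sources, are bounded by $C\mathcal I[Zv]^{1/2}\sum\mathcal I[Z'v]^{1/2}$, summed over the $Z'$ preceding $Z$. The term $ZG_2$ contributes $O(\mathcal L^2)$. The term $ZG_1$ contributes at most
$$\mathcal E[Zv]^{1/2}\int\Big(\int r^\theta|ZG_1|^2d\mathsf m\Big)^{1/2}da\lesssim\mathcal E[Zv]^{1/2}\Lambda.$$
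Taking the supremum in $a_0$ and using induction on $Z$, we obtain
\begin{align}\label{st1}
\sum_Z(\mathcal E[Zv]+\mathcal I[Zv])\lesssim\Lambda^2+\mathcal L^2.
\end{align}

\emph{Step 2: the bounded region.} Let $s=(1+\theta')/2$. Then $\jb x^s\partial_t^lG$ for $l\le2$ is $O(\Lambda)$ in $L^2_{t,x}$, and so is $\nabla G$ on bounded sets in $x$. Apply Lemma \ref{res} to the Laplace transforms of $\partial_t^lU$, $l\le2$, on the line $\re z=\kappa$, and use Plancherel's theorem. This bounds $\partial_t^lU$ and its first derivatives on a large ball. Interior elliptic estimates for $\Delta U=U_{tt}+2wU_t+VU-G$ bound the remaining derivatives of order at most three. Thus, for any $\eta>0$ and all small $\kappa$,
$$\mathcal L\le\eta\sum_{l\le2}\|e^{-\kappa t}\jb x^{-2}\partial_t^lU\|_{L^2_{t,x}}+C_\eta\Lambda.$$
Since $r^\theta H\gtrsim r^{-2}$, the sum is $\lesssim\mathcal L+\sum_Z\mathcal I[Zv]^{1/2}$. Taking $\eta$ small and using \eqref{st1}, we find that $\mathcal L^2$ and the left side of \eqref{st1} are $\lesssim\Lambda^2$. By Fatou's lemma, the same bounds hold with $\kappa=0$.

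\emph{Step 3: the increments.} Suppose $2^{j-1}\ge2R_1$. Writing the difference in $d_j$ as an integral of $DZu$ gives
$$\|d_j\|_{L^\infty}^2\lesssim2^{-j\theta}\sum_Z\mathcal E[Zv].$$
Estimating its two terms separately and using $H\sim A_j^{-1}$ gives
$$\|d_j\|_{L^2}^2\lesssim2^{-j\theta}A_j\sum_Z\mathcal I[Zv].$$
For the remaining $j$, the embedding $H^1(\R)\subset L^\infty(\R)$ in the variable $a$ gives $\|d_j\|_{L^2\cap L^\infty}\lesssim\mathcal L$.
\end{proof}

For $\eta\ge0$ we define
$$\|U\|_{X_\eta}=\sup_j2^{-j\eta}\|[U]_j\|_{L^p\cap L^\infty},\qquad g_i=2^iA_i^{1/p}\|[G]_i\|_{L^1\cap L^2}.$$

\begin{lm}\label{lin}
Let $G$ vanish for $t\le1$ and for large $r$, and let all $g_i$ be finite. Let $U$ solve $PU=G$ with $U=0$ for $t\le0$.

{\rm(i)} If $p\ge2$ and $0<\eta<1/2$, then $\|U\|_{X_\eta}\lesssim\sum_i2^{i\eta}g_i$.

{\rm(ii)} If $p>2$ and $\gamma>1$, then $\|U\|_{X_0}\lesssim\|(g_i)\|_{\ell^p}$.
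\end{lm}

\begin{proof}
By truncation in $a$ and mollification we may assume $G\in C_0^\infty(\{t>0\})$. Put $\theta_*=2(\gamma-1)/p$, so that $A_j^{1/p}=2^{j\theta_*/2}$.

For (i), use Lemma \ref{main} with $\theta=\theta_*-2\eta$ and $\theta'=\theta_*+2\eta$. Interpolation between $L^2$ and $L^\infty$ gives $\|d_j\|_{L^p\cap L^\infty}\lesssim2^{j\eta}\sum_i2^{i\eta}g_i$. Now apply \eqref{tel}.

For (ii), we have $0<\theta_*<\gamma-1$. Fix $\eta>0$ with $\theta_*\pm2\eta\in(0,\gamma-1)$. Split $G$ by a smooth dyadic partition of unity in $x$. To the piece at radius $2^i$ apply Lemma \ref{main} with $\theta=\theta'=\theta_*+2\eta$ if $i\le j$, and with $\theta=\theta'=\theta_*-2\eta$ if $i>j$. This gives
$$\|d_j\|_{L^\infty}+A_j^{-1/2}\|d_j\|_{L^2}\lesssim A_j^{-1/p}\sum_i2^{-\eta|i-j|}g_i.$$
Lemma \ref{sum}, Young's inequality and \eqref{tel} yield (ii).
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{ge2}.}
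Since $\||U|^p\|_{H^2}\lesssim\|U\|_{H^2}^p$, for small $\ep$ there is a solution $U_*$ on $[0,3]$ with $\|U_*\|_{H^3((0,3)\times\R^n)}\lesssim\ep$. Let $\zeta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
$$G_0=(\zeta-\zeta^p)|U_*|^p+[P,\zeta]U_*.$$
This function has compact support in $\{1\le t\le2\}$, and its $H^2_{t,x}$ norm is $O(\ep)$.

Take $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and $T\ge R+3$. Define $U^{(0)}=0$ and
$$PU^{(k+1)}=\chi(x/T)|U^{(k)}|^p+G_0,\qquad U^{(k+1)}=0\ \mbox{ for }t\le1.$$
By \eqref{moser}, the numbers $g_i$ associated with $\chi(x/T)|U|^p$ satisfy
$$g_i\lesssim2^{i(\Gamma/p+p\eta)}\|U\|_{X_\eta}^p,\qquad g_i=0\ \mbox{ for }2^i>2T.$$

In case (i) we have $\Gamma<0$, and we fix $\eta\in(0,1/2)$ with $\Gamma/p+(p+1)\eta<0$. Lemma \ref{lin}\,(i) gives, uniformly in $T$,
$$\|U^{(k+1)}\|_{X_\eta}\le C\ep+C\|U^{(k)}\|_{X_\eta}^p.$$
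In case (ii), Lemma \ref{lin}\,(ii) gives
$$\|U^{(k+1)}\|_{X_0}\le C\ep+CB(T)^{1/p}\|U^{(k)}\|_{X_0}^p,\qquad B(T)=\sum_{1\le2^i\le2T}2^{i\Gamma}.$$
Hence the norms of the iterates stay below $2C\ep$. In case (i) this holds for all $T$ when $\ep$ is small. In case (ii) it holds provided that $\ep^{p(p-1)}B(T)$ is less than a small constant.

The iterates are then uniformly bounded and supported in $\{r\le t+R\}$. As $F$ is Lipschitz on bounded sets, the energy inequality shows that they converge in $H^1\times L^2$, locally uniformly in $t$. It also shows that bounded solutions are unique. The limit $U^{(\infty)}$ solves $PU=|U|^p+G_0$ for $t\le T-R$, and by uniqueness it equals $\zeta U_*$ for $t\le3$. Therefore $(1-\zeta)U_*+U^{(\infty)}$ solves \eqref{eq} on $[0,T-R]$.

Letting $T\to\infty$ proves (i). Part (ii) follows because $B(T)\sim T^\Gamma$ for $\Gamma>0$ and $B(T)\sim\log T$ for $\Gamma=0$. \qed

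\section{Blow-up and upper bounds of the lifespan}

\subsection{Proof of Theorem \ref{bw1}}

Here $w=0$, $h=r^{-\sigma}$, $\sigma<\gamma\le1$ and $p<2$. We take $g=1/Q$, which satisfies $\gamma\le rg'/g\le2$. For a regular radial solution put
\begin{align*}
E&=\int_0^\infty(|u_t|^2+|u_r|^2+\Pi)\,dr,&\mathcal Q&=\im\int_0^\infty\bar uu_t\,dr,\\
\mathcal H(t)&=\int_0^\infty g(|Lu|^2+\Pi)\,dr,&\mathcal P(t)&=\int_0^\infty2gh\mathcal G(u)\,dr.
\end{align*}
The energy $E$ and the charge $\mathcal Q$ are conserved. For constant $k$, Lemma \ref{mult} has
$$\mathcal B=g'|Lu|^2+2(gh)'\mathcal G(u)\ge2(\gamma-\sigma)r^{-1}gh\mathcal G(u)\ge0.$$
Since $r\le t+1$ on the support of $u$, it follows that
\begin{align}\label{mono}
\mathcal H'(t)\le-(\gamma-\sigma)\mathcal P(t)/(1+t).
\end{align}

The first lemma shows that a solution bound by its charge cannot disperse.

\begin{lm}\label{bound}
Suppose that $U$ is global and that $\mathcal F:=\mathcal H+kE-2\sqrt{2k}\,\mathcal Q$ is negative at $t=0$ for some $k>0$. Then $\mathcal H(t)\to-\infty$ as $t\to\infty$.
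\end{lm}

\begin{proof}
By \eqref{mono}, $\mathcal F(t)\le\mathcal F(0)<0$. The quadratic part of the density of $\mathcal F$ is
$$q=g|Lu|^2+k(|u_t|^2+|u_r|^2)+(1+k/g)|u|^2-2\sqrt{2k}\,\im(\bar uu_t).$$
We have
$$g|Lu|^2+k|u_r|^2\ge\frac{gk}{g+k}|u_t|^2,\qquad\Big(k+\frac{gk}{g+k}\Big)\Big(1+\frac kg\Big)\ge2k.$$
Hence $q\ge0$. Define $r_0$ by $g(r_0)=k/2$. For $r\le r_0$ we have $k/g\ge2$, and so $q\ge k|u_r|^2$. With $X=\|u_r\|_{L^2(0,r_0)}$, we get
$$\mathcal F\ge kX^2-3\mathcal P-k\int_0^{r_0}h|u|^{p+1}dr.$$
Let $0<c<\min\{1,r_0\}$, and split the integral at $r=c/(1+X)$. On the inner part use $|u|\le r^{1/2}X$, and on the outer part use $g\gtrsim r^2$. Since $p<2$ and $\sigma<1$, this gives
$$\int_0^{r_0}h|u|^{p+1}dr\le(c+Cc^{-2}\mathcal P)(1+X)^2.$$
If $\mathcal P(t)\le c^3$ and $c$ is small, then $\mathcal F(t)\ge-C'c$, with $C'$ independent of $c$ and $t$. For small $c$ this contradicts $\mathcal F(t)\le\mathcal F(0)$. So $\mathcal P$ has a positive lower bound, and \eqref{mono} gives the conclusion.
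\end{proof}

The second lemma uses curves that follow the outgoing wave. It is here that we need $\gamma\le1$.

\begin{lm}\label{lev}
There is no global regular radial solution with $\mathcal H(t)\to-\infty$.
\end{lm}

\begin{proof}
Suppose that there is one. Let $k$ be a large constant, unrelated to the one in Lemma \ref{bound}, and put
\begin{align*}
&f=g+k,\qquad y=\frac{2k}{f+k},\qquad\rho=\frac{4fk}{f+k}\in[2k,4k],\\
&\mathcal D=\frac f{2k}|Lu|^2+\frac k{2f}|\Lb u|^2.
\end{align*}
Since $\gamma\le1$, we have $Y(r)\to\infty$. So the curve $t=s+r-Y(r)$ meets the support of $u$ only in the bounded set where $Y(r)\le s+1$. All integrals below are over this curve. Lemma \ref{mult} gives
$$\mathcal K(s)=\int\rho(\mathcal D+\Pi)\,dr\le\mathcal H(t_1)+2kE\le-1\qquad(s\ge t_1),$$
if $t_1$ is large.

Let $\tilde\rho(r)=\rho(\max\{r,1\})$ and
$$J(s)=\frac12\int\tilde\rho\re\big\{\bar u\big((2-y)Lu+y\Lb u\big)\big\}dr.$$
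By \eqref{rad},
$$\tfrac12L\Lb|u|^2=\re(Lu\,\overline{\Lb u})-Q|u|^2+h|u|^{p+1}.$$
Multiplying by $\tilde\rho$ and integrating between two curves, and using $|Lu||\Lb u|\le\mathcal D$, we obtain
$$J'\ge\int\big\{\tilde\rho(-\mathcal D-Q|u|^2+h|u|^{p+1})-|\tilde\rho'||u||u_r|\big\}dr.$$
Now $\rho\le\tilde\rho\le(1+g(1)/k)\rho$. For $r\ge1$, the function $g'$ is bounded, $\rho'/\rho\le kg'/f^2$, and $|u_r|\le(2f\mathcal D/k)^{1/2}$. Since $(kg)^{1/2}\le f/2$, it follows that
$$|\tilde\rho'||u||u_r|\le Ck^{-1/2}\rho(\mathcal D+Q|u|^2),$$
with $C$ independent of $k$. Choose $\beta$ with $1<\beta<(p+1)/2$, and add $\beta\mathcal K\le-1$ to the lower bound for $J'$. For large $k$ we get
\begin{align}\label{J}
J'\ge1+c\int(\mathcal D+h|u|^{p+1})\,dr\qquad(s\ge t_1).
\end{align}
In particular $J>0$ for large $s$.

From now on constants may depend on $k$. We have $|(2-y)Lu+y\Lb u|\lesssim(y\mathcal D)^{1/2}$. Also $y\lesssim h$, because $\sigma<\gamma$, and the integral of $y$ over the support of $u$ is at most $s+1$. H\"older's inequality and \eqref{J} give
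$$J\lesssim\Big(\int\mathcal D\,dr\Big)^{1/2}\Big(\int y|u|^2dr\Big)^{1/2}\lesssim(1+s)^{\frac{p-1}{2(p+1)}}(J')^{\frac12+\frac1{p+1}}.$$
Thus $J'\gtrsim(1+s)^{-(p-1)/(p+3)}J^{2(p+1)/(p+3)}$. The power of $J$ exceeds $1$ and the coefficient is not integrable. So $J$ becomes infinite at a finite $s$, which is a contradiction.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{bw1}.}
Fix a real $\chi\in C_0^\infty((1/2,1))$ with $\int\chi^2dr=1$. For large $\Lambda$ take
$$u(0,r)=A\chi(r)e^{-i\Lambda r},\qquad u_t(0,r)=-u_r(0,r),\qquad k=1/(2\Lambda^2).$$
Then $Lu=0$ at $t=0$ and $\mathcal Q=A^2\Lambda$. Therefore
$$\mathcal F(0)\le A^2\big(1+k(2\Lambda^2+C)-2\big)-cA^{p+1}=CkA^2-cA^{p+1}.$$
This is negative for $A=C_1\Lambda^{-2/(p-1)}$ with $C_1$ large. By Lemmas \ref{bound} and \ref{lev}, the solution is not global. The norm of its data in $H^s\times H^{s-1}$ is $O(\Lambda^{s-2/(p-1)})$, which is less than $\ep$ for large $\Lambda$. \qed

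\subsection{Proof of Theorem \ref{bw2}}

Let $U$ be a solution on $[0,T)$, and write $P^*=\partial_t^2-2w\partial_t-\Delta+V$. For test functions $\Psi$ that vanish near $t=T$,
\begin{align}\label{weak}
\iint|U|^p\Psi+\ep\int\big\{(f_1+2wf_0)\Psi-f_0\Psi_t\big\}\big|_{t=0}dx=\iint UP^*\Psi.
\end{align}
By mollification we may take $\Psi=\vartheta(t)\Phi$, where $\Phi=e^{-\lambda t}\varphi(x)$ and $\varphi$ is a locally bounded weak solution of \eqref{ell}. In that case
\begin{align}\label{adj}
P^*\Psi=(\vartheta''-2(\lambda+w)\vartheta')\Phi.
\end{align}
Fix an integer $\ell\ge2p'$, where $p'=p/(p-1)$. Fix also a smooth $\zeta\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

We first treat (i). Take $\Psi=\zeta(t/\tau)^\ell$ in \eqref{weak}. Then $|P^*\Psi|\lesssim\zeta^{\ell-2}$, and Young's inequality gives the rough bound
\begin{align}\label{rough}
\int_0^\tau\!\!\int|U|^pdxdt\lesssim\tau^{n+1}\qquad(1\le\tau<T/2).
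\end{align}
With $K$ from Lemma \ref{phi}, put
\begin{align*}
&\tau_j=2^j,\qquad\lambda_j=2K(\tau_j/2)^{1-\gamma},\qquad b_j=\tau_j^{p(1-\sigma)}/\lambda_j\sim\tau_j^\Gamma,\\
&\Sigma_j=\{\tau_j\le t\le2\tau_j,\ t/2\le r\le t+R\}.
\end{align*}
Fix $j_1$ with $\lambda_{j_1}\le1$ and $\tau_{j_1}\ge R+1$. Let $J$ be any integer with $4\tau_J<T$. In this subsection $a=t-r+R+1$, so that $a\ge1$ on the support of $U$. Define
$$u_j=\tau_j^{(N-1)/2}U,\qquad d\pi_j=\tau_j^{-n}dxdt,\qquad M_j=\int_{\Sigma_j}|u_j|^pe^{-\lambda_ja}d\pi_j.$$
Note that $\int_{\Sigma_j}\phi(a)\,d\pi_j\lesssim\int_1^\infty\phi(a)\,da$ for $\phi\ge0$.

\begin{lm}\label{rec}
For $j_1\le j\le J$ we have $b_jM_j^{p-1}\le C$ and
$$\ep^p+\sum_{j_1\le i<j}b_iM_i^p\le CM_j+C\exp(-c\tau_j^{2-\gamma}).$$
\end{lm}

\begin{proof}
Write $\tau=\tau_j$. Let $\chi\ge0$ be smooth, supported in $(1/2,3)\times(1/4,5)$, and equal to $1$ on $[1,2]\times[1/2,4]$. Take $\Psi=\chi(t/\tau,r/\tau)^\ell e^{-\lambda_ja}$ in \eqref{weak}. Since $La=0$, and $V\lesssim\lambda_j/\tau$ on the support of $\Psi$, we have
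$$|P^*\Psi|\lesssim(\lambda_j/\tau)\chi^{\ell-2}e^{-\lambda_ja}.$$
Young's inequality on the support of $U$ gives $\iint|U|^p\Psi\lesssim(\lambda_j/\tau)^{p'}\tau^n/\lambda_j$. This is the first assertion.

Next let $\lambda_j\le\lambda\le1$, and take $\Psi=\zeta(t/\tau)e^{-\lambda t}\varphi_\lambda$. By \eqref{adj} and Lemmas \ref{psi} and \ref{phi},
$$|P^*\Psi|\lesssim\lambda\tau^{-1-m}e^{-\lambda a}\quad\mbox{on }\Sigma_j.$$
For $r\le t/2$ we have $|P^*\Psi|\lesssim\tau^{|m|}e^{-\lambda\tau/2}$, because $\psi_\lambda$ is increasing. Using \eqref{rough} in this region, and $n-1-m=(N-1)/2$ on $\Sigma_j$, we see that the right side of \eqref{weak} is at most
$$CI(\lambda)+C\exp(-c\tau^{2-\gamma}),\qquad I(\lambda)=\lambda\int_{\Sigma_j}|u_j|e^{-\lambda a}d\pi_j.$$

Both terms on the left side of \eqref{weak} are non-negative. For $\lambda=1$ the second is $\gtrsim\ep$. For $\lambda=\lambda_i$ with $i<j$, we have $\Psi\gtrsim\tau_i^{-m}e^{-\lambda_ia}$ on $\Sigma_i$, so the first is $\gtrsim\tau_i^{1-\sigma}M_i$. After decreasing $c$, we obtain
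$$\ep^p+\sum_{j_1\le i<j}b_iM_i^p\lesssim I(1)^p+\sum_{j_1\le i<j}\lambda_i^{-1}I(\lambda_i)^p+\exp(-c\tau^{2-\gamma}).$$
By H\"older's inequality,
$$\lambda^{-1}I(\lambda)^p\lesssim\int_{\Sigma_j}|u_j|^p\min\{1,\lambda a\}^{(p-1)/2}e^{-\lambda a}d\pi_j.$$
In particular $I(1)^p\lesssim M_j$. Since the $\lambda_i$ decrease geometrically,
$$\sum_{j_1\le i<j}\min\{1,\lambda_ia\}^{(p-1)/2}e^{-\lambda_ia}\lesssim e^{-\lambda_ja}.$$
This proves the second assertion.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{bw2}.}
(i) Choose $j_0\ge j_1$ with $\tau_{j_0}\lesssim|\log\ep|^{1/(2-\gamma)}$, so that the exponential term in Lemma \ref{rec} is at most $\ep^p/2$ for $j\ge j_0$. Put
$$S_j=\ep^p+\sum_{j_0\le i\le j}b_iM_i^p.$$
For $j_0\le j\le J$, the lemma gives $M_j\ge cS_{j-1}$. Hence
$$S_j\ge S_{j-1}(1+x_j),\qquad x_j:=c^pb_jS_{j-1}^{p-1}\le C.$$
For $x$ in a bounded subset of $[0,\infty)$ we have $1-(1+x)^{1-p}\gtrsim x$. Therefore $S_{j-1}^{1-p}-S_j^{1-p}\gtrsim b_j$, and summation yields
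$$\sum_{j_0\le j\le J}2^{j\Gamma}\lesssim S_{j_0-1}^{1-p}=\ep^{-p(p-1)}.$$
If $\Gamma=0$, this gives $J\le j_0+C\ep^{-p(p-1)}$. If $\Gamma>0$, it gives $\tau_J\lesssim\tau_{j_0}+\ep^{-p(p-1)/\Gamma}$. Taking $J$ as large as possible proves (i).

(ii) Here $\sigma<1$. Fix a large $\lambda$, and let $R+1\le\tau<T/2$. Let $\psi_\lambda^+$ be the function of Lemma \ref{psi} for the coefficient $w+C_0/(2\lambda r)$. It is a subsolution of \eqref{ell}, while $\psi_\lambda$ is a supersolution. Solve \eqref{ell} in $B_{3\tau}$ with boundary values $\psi_\lambda^+$. By the maximum principle,
$$\psi_\lambda^+\le\varphi\le\frac{\psi_\lambda^+(3\tau)}{\psi_\lambda(3\tau)}\,\psi_\lambda\lesssim\tau^{C_0/(2\lambda)}\psi_\lambda.$$
Take $\Psi=\zeta(t/\tau)^\ell\Phi$ with $\Phi=e^{-\lambda t}\varphi$. This is admissible because $U$ vanishes for $r>t+R$. By \eqref{adj}, $P^*\Psi$ is supported in $\tau\le t\le2\tau$ and is $O(\tau^{-1}\zeta^{\ell-2}\Phi)$. So \eqref{weak} and Young's inequality give
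$$\ep\lesssim\tau^{-p'}\int_\tau^{2\tau}\!\!\int_{r\le t+R}\Phi\,dxdt\lesssim\tau^{-p'+(N+1)/2+C_0/(2\lambda)}.$$
Since $p'-(N+1)/2=(1-\sigma)/(p-1)>0$ and $\lambda$ may be taken arbitrarily large, (ii) follows. \qed

\end{document}
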